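\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\DeclareMathOperator{\cost}{cost}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\title{Hardness of Perturbation Resilient $k$-Median and $k$-Means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how much perturbation resilience is needed to make $k$-median and $k$-means tractable. A factor of $2$ is known to suffice. It is also necessary for $k$-center, but for $k$-median and $k$-means hardness was known only for an unspecified factor $1+\eps_0$. We prove that, unless $NP=RP$, no polynomial-time algorithm solves $\alpha$-perturbation resilient $k$-median for any $\alpha<1+1/e$, or $k$-means for any $\alpha<\sqrt{1+3/e}$. With Steiner points, the bounds rise to $1+2/e\approx1.736$ and $\sqrt{1+8/e}\approx1.986$, and it is hard to recover even a small constant fraction of the optimal solution. The bounds with Steiner points are sharp in two senses. For $k$-median, $1+2/e$ is the exact threshold for recovering a constant fraction of the solution. For both objectives, our bounds are the exact thresholds for recovering the entire solution when the optimal connection distances are approximately known. The main step is a version of Feige's theorem on maximum coverage in which the bound $1-1/e$ holds for every exchange of optimal sets, however small.
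\end{abstract}

\section{Introduction}\label{sec:intro}

In this paper, we show that $k$-median and $k$-means stay hard on instances whose optimal clustering survives substantial changes to the distances. Perturbation resilience, introduced by Bilu and Linial~\cite{BL} and brought to clustering by Awasthi, Blum, and Sheffet~\cite{ABS}, expresses the hope that instances with a clear best solution are easy. The basic question is how clear the best solution has to be.

An instance consists of a set $X$ of clients, a set $F$ of candidate centers, a metric $d$ on $X\cup F$, and an integer $k$. For a fixed integer $z\geq1$, we look for a set $S\subseteq F$ of $k$ centers that minimizes
$$\cost_d(S)=\sum_{p\in X}d(p,S)^z .$$
Assigning the clients to their nearest centers gives the clustering. The cases $z=1$ and $z=2$ are $k$-median and $k$-means. In the problem \emph{without Steiner points}, $F=X$. In the problem \emph{with Steiner points}, $F$ is a separate set given in the input.

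\begin{definition}\label{def:resilience}
An $\alpha$-perturbation of $d$ is a symmetric function $d'$, not necessarily a metric, with $d\leq d'\leq\alpha d$. An instance is $\alpha$-perturbation resilient if one partition of $X$ is the unique optimal clustering under all $\alpha$-perturbations. It is \emph{strongly} $\alpha$-perturbation resilient if one set of centers, with one assignment of clients to them, is the unique optimal solution under all $\alpha$-perturbations.
\end{definition}

Our lower bounds hold for strongly resilient instances. They therefore hold for resilient instances, and also under the still weaker assumption of metric perturbation resilience~\cite{MM}.

\paragraph{Known results.}
Without Steiner points, polynomial-time algorithms were given for $\alpha=3$ by Awasthi, Blum, and Sheffet~\cite{ABS}, for $\alpha=1+\sqrt2$ by Balcan and Liang~\cite{BalcanLiang}, and for $\alpha=2$ by Makarychev and Makarychev~\cite{MM} (see also~\cite{AMM}). With Steiner points, the last algorithm works for $\alpha=3$~\cite{Ang}, and local search finds the optimum of strongly resilient $k$-median instances for $\alpha>3$~\cite{CS,FKS}. All these results leave open whether the objective matters, and for other objectives it does: $k$-center is hard for every $\alpha<2$~\cite{BHW}, while sum-of-radii clustering is easy for every $\alpha>1$~\cite{RR}.

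Few lower bounds are known for $k$-median and $k$-means. The $k$-median problem is NP-hard under $\alpha$-\emph{center proximity} for $\alpha<2$~\cite{BR}, and for $\alpha<3$ with Steiner points~\cite{ABS}. These results are sometimes quoted as hardness of resilient instances, but center proximity is only a consequence of resilience. Angelidakis~\cite{Ang} found resilient instances on which the standard linear program is not integral. To our knowledge, the only hardness result under resilience itself is due to Friggstad, Khodamoradi, and Salavatipour~\cite{FKS}. Using the strong PCPs of Dinur, Goldreich, and Gur~\cite{DGG} and Paradise~\cite{Par}, they proved hardness for $\alpha=1+\eps_0$, where $\eps_0>0$ is an unspecified constant. Their instances are Euclidean and have Steiner points.

In the worst case, $k$-median and $k$-means with Steiner points are NP-hard to approximate within any factor below $1+2/e$ and $1+8/e$, respectively~\cite{Feige,GK,JMS}. A recent preprint~\cite{OpenAI} gives a $(1+2/e+\eps)$-approximation for $k$-median.

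\paragraph{Our results.}
For $\Delta>1$, let
$$\alpha_z(\Delta)=\Big(1+\frac{\Delta^z-1}{e}\Big)^{1/z}.$$
Thus $\alpha_1(2)\approx1.368$, $\alpha_2(2)\approx1.450$, $\alpha_1(3)\approx1.736$, and $\alpha_2(3)\approx1.986$. The lower bounds below apply to randomized algorithms that succeed with probability $2/3$.

\begin{theorem}\label{thm:main}
Let $1\leq\alpha<\alpha_z(2)$. Unless $NP=RP$, no polynomial-time algorithm finds the optimal clustering of every strongly $\alpha$-perturbation resilient instance without Steiner points, even if all nonzero distances equal $1$ or $2$.
\end{theorem}

Since $\alpha_z(2)\to2$ as $z\to\infty$, no factor below $2$ works for all sum-of-powers objectives. So the factor in~\cite{MM} is optimal for this class too, and not only for $k$-center.

We say that a set $S$ of $k$ centers \emph{recovers a $\beta$ fraction} of the optimal solution if the clients whose optimal centers lie in $S$ account for at least a $\beta$ fraction of the optimal cost.

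\begin{theorem}\label{thm:steiner}
Let $1\leq\alpha<\alpha_z(3)$ and $\beta>0$. Unless $NP=RP$, no polynomial-time algorithm recovers a $\beta$ fraction of the optimal solution of every strongly $\alpha$-perturbation resilient instance with Steiner points, even if every client is at distance exactly $1$ from its optimal center.
\end{theorem}

In particular, solving $\alpha$-perturbation resilient $k$-median with Steiner points is hard for every $\alpha$ below the worst-case approximation threshold. The constant in Theorem~\ref{thm:steiner} cannot be increased.

\begin{theorem}\label{thm:upper}
Let $\alpha>\alpha_z(3)$. There are constants $\delta,\beta>0$ such that the following hold for strongly $\alpha$-perturbation resilient instances with Steiner points. Here $O$ denotes the optimal set of centers.

I. There is a polynomial-time algorithm that finds $O$ when given numbers $r_p$ with $d(p,O)\leq r_p\leq(1+\delta)d(p,O)$ for all clients $p$.

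II. For $z=1$, there is a polynomial-time algorithm that recovers a $\beta$ fraction of the optimal solution with no additional information.
\end{theorem}

Part~II is a short consequence of~\cite{OpenAI}, and nothing else here depends on that preprint. We do not determine the threshold for \emph{exact} recovery in general metrics when no estimates $r_p$ are given. We also do not claim that Theorem~\ref{thm:main} is tight for any fixed $z$.

\paragraph{Techniques.}
The worst-case lower bounds come from Feige's theorem~\cite{Feige}: it is hard to tell whether $k$ sets cover all elements or at most a $1-1/e+\eps$ fraction. Resilience is a requirement on the \emph{yes} instances, and it must hold at every scale. For each $j$ between $1$ and $k$, any $j$ non-optimal sets must cover the elements of any $j$ optimal sets essentially no better than random sets would, with an error that is small compared to $j$. Parallel repetition does not provide this, because a label that is wrong in one coordinate is almost as good as the right one. The strong PCPs of~\cite{DGG,Par} do control all scales, but they reject wrong answers only with a small constant probability.

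We construct a game with a unique correct strategy in which almost all answers of any family of incorrect labels are scattered, whatever the size of the family. The construction uses standard algebraic tools: the low-degree test~\cite{AS,HKSS}, the test for vanishing on a grid~\cite{BS}, and a composition in the spirit of~\cite{MR,DH}. We add three things. Constraints on derivatives make the auxiliary polynomials unique. The error in our decoding lemma is proportional to the size of the family. Finally, we carry out the composition inside the covering gadget, an adaptive two-round variant of Feige's partition system, so that incorrect labels need to be scattered in only one of the two rounds.

\paragraph{Overview.}
Section~\ref{sec:prelim} collects the facts that we use. In Section~\ref{sec:algebra}, we encode quadratic equations by polynomials and prove the decoding lemma. In Section~\ref{sec:game}, we construct and analyze the game. In Section~\ref{sec:sets}, we turn the game into a set system, and in Section~\ref{sec:clustering} we derive Theorems~\ref{thm:main} and~\ref{thm:steiner}. Section~\ref{sec:algorithms} proves Theorem~\ref{thm:upper}.

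\section{Preliminaries}\label{sec:prelim}

In this section, we state two known theorems and two elementary facts.

\begin{theorem}[Valiant and Vazirani~\cite{VV}]\label{thm:vv}
There is a randomized polynomial-time map from Boolean formulas to 3-CNF formulas that preserves unsatisfiability and, with inverse polynomial probability, sends a satisfiable formula to one with exactly one satisfying assignment.
\end{theorem}

Throughout, $\F$ is a field of prime order $q$, and degree means total degree unless we say otherwise. A \emph{line} in a vector space over $\F$ is a map $\ell(\tau)=x+\tau u$. In a random line, $x$ and $u$ are independent and uniform. A nonzero polynomial of degree $D$ vanishes on at most a $D/q$ fraction of points.

\begin{theorem}[Low-degree test; Harsha, Kumar, Saptharishi, and Sudan~\cite{HKSS}]\label{thm:ldt}
There is an absolute constant $c\geq1$ such that the following holds whenever $\delta\in(0,1)$, $D\geq1$, and $q\geq D(4/\delta)^c$. Let $f:\F^M\to\F$, and let every line $\ell$ be assigned a univariate polynomial $\sigma_\ell$ of degree at most $D$. If $\Pr_{\ell,\tau}[\sigma_\ell(\tau)=f(\ell(\tau))]\geq\delta$, then $f$ agrees with a polynomial of degree at most $D$ on at least a $\delta/4$ fraction of $\F^M$.
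\end{theorem}

The theorem in~\cite{HKSS} concerns unparametrized lines. It says that success probability $\delta'>\delta_0>(D/q)^{1/c}$ implies agreement $\delta'-\delta_0$. To get our form, discard the lines with $u=0$, use the best polynomial on each unparametrized line, and take $\delta'=3\delta/4$ and $\delta_0=\delta/2$.

Suppose that each point $x$ of a probability space has a list $\Lambda(x)$ of values. The \emph{agreement} of a function $g$ with the lists is $\Pr_x[g(x)\in\Lambda(x)]$.

\begin{fact}\label{fact:johnson}
Let the lists have size at most $L$, where $L\geq1\geq\eps>0$. Consider functions any two of which coincide with probability at most $\eps^2/(5L)$. At most $2L/\eps$ of them have agreement at least $\eps$.
\end{fact}
\begin{proof}
Otherwise, take $j=\lfloor2L/\eps\rfloor+1\leq3L/\eps$ of them. By inclusion--exclusion, the expected size of a list is at least $j\eps-\binom j2\eps^2/(5L)>L$.
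\end{proof}

\begin{fact}\label{fact:sampling}
For a set of density $\mu$, the fraction of points of a random line that lie in the set differs from $\mu$ by $\gamma$ or more with probability at most $\mu/(\gamma^2q)$.
\end{fact}
\begin{proof}
The points $\ell(\tau)$ are uniform and pairwise independent. Apply Chebyshev's inequality.
\end{proof}

\section{Polynomial Systems}\label{sec:algebra}

In this section, we introduce constraints on polynomials that can be checked on a single line. We show that they encode quadratic equations without creating new solutions, and then we prove the decoding lemma.

\begin{definition}
A polynomial system of size $(M,K,D)$ has unknown polynomials $g=(g_1,\dots,g_K)$ in $M$ variables over $\F$, each of degree at most $D<q$. Its constraints are of two kinds:
\begin{enumerate}
\item $P(x,g(x))\equiv0$, where $P(x,y)$ has degree at most $D$ in $x$ and at most $2$ in $y$;
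\item $\nabla g_i=(g_{j_1},\dots,g_{j_M})$.
\end{enumerate}
A \emph{label} on a line $\ell(\tau)=x+\tau u$ is a $K$-tuple $\sigma$ of univariate polynomials of degree at most $D$. It is \emph{valid} if $P(\ell(\tau),\sigma(\tau))\equiv0$ for each constraint of the first kind, and $\sigma_i'=\sum_su_s\sigma_{j_s}$ for each constraint of the second kind.
\end{definition}

A solution restricts to a valid label on every line. A tuple $g$ that is not a solution restricts to a valid label on at most a $3D/q$ fraction of lines. Indeed, either some $P(x,g(x))$ or some $\sum_su_s(\partial_sg_i-g_{j_s})(x)$ is a nonzero polynomial in $(x,u)$ of degree at most $3D$, and validity at $\tau=0$ requires it to vanish.

\begin{lemma}\label{lem:encode}
Let $\Psi$ be a system of at most $N$ quadratic equations in $N$ variables over $\F$, with $N$ sufficiently large. Let $h\geq2$, $h^m\geq N^4$, and $q>5mh$. In time $q^{O(m)}$, we can construct a polynomial system with $M=3m$, $D=5mh$, and $K=O(m^3h)$, having $O(K)$ constraints, together with points $p_1,\dots,p_N\in\F^M$, such that
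$$g\mapsto(g_1(p_1),\dots,g_1(p_N))$$
is a bijection from its solutions onto the solutions of $\Psi$. The size $(M,K,D)$ and the points do not depend on the equations of $\Psi$.
\end{lemma}
\begin{proof}
Evaluate the equations by a straight-line program. This adds $O(N^3)$ variables, which are determined by the original ones. We may then assume that each equation has the form
$$y_i=\lambda_1y_j+\lambda_2y_l+\lambda_3y_jy_l+\lambda_4,$$
with a different triple $(i,j,l)$ for each equation. Let $\Gamma=\{0,\dots,h-1\}$. Index the variables by $\Gamma^m$, and add the equation $y_i=0$ for each unused index $i$.

We use three unknowns $f_1,f_2,f_3$ in three blocks of $m$ variables. We require that $f_s$ have degree less than $h$ in each variable of block $s$, and degree less than $1$ in all other variables. Such a polynomial is the same as an assignment $\Gamma^m\to\F$. Let $I,I_1,\dots,I_4,J$ be the polynomials with individual degrees less than $h$ that take the following values on $\Gamma^{3m}$. On the triple of an equation, $I=1$ and $I_s=\lambda_s$; elsewhere they are $0$. The polynomial $J$ is the indicator of the triples $(i,i,i)$. The three polynomials
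$$If_1-I_1f_2-I_2f_3-I_3f_2f_3-I_4,\qquad J(f_1-f_2),\qquad J(f_1-f_3)$$
have degree at most $D$. They vanish on $\Gamma^M$ if and only if $f_1,f_2,f_3$ represent one and the same solution.

Let $V(x)=\prod_{a\in\Gamma}(x-a)$. We claim that a polynomial $P$ of degree at most $D$ vanishes on $\Gamma^M$ if and only if
\begin{equation}\label{eq:grid}
P=\sum_{j=1}^MV(x_j)Q_j,\qquad\text{where }\deg Q_j\leq D\text{ and }\deg_{x_s}Q_j<h\text{ for all }s<j,
\end{equation}
and that the $Q_j$ are then unique. The ``if'' direction is clear. For the other direction, divide $P$ by $V(x_1)$, divide the remainder by $V(x_2)$, and so on. The last remainder has individual degrees less than $h$ and vanishes on $\Gamma^M$, so it is zero. For uniqueness, suppose that the sum in~(\ref{eq:grid}) is zero. The terms with $j>1$ have degree less than $h$ in $x_1$, so $Q_1=0$. Then $Q_2=0$ for the same reason, and so on. For each of our three polynomials, we add unknowns $Q_j$ and the identity in~(\ref{eq:grid}).

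It remains to express the $O(m^2)$ conditions of the form $\deg_{x_s}f<j$, where $j\in\{1,h\}$. Since $q$ is a prime larger than $D$, this condition says that $\partial_s^jf\equiv0$. Using constraints of the second kind, we introduce unknowns for the gradients of $f,\partial_sf,\dots,\partial_s^{j-1}f$, one after another. We then require that the unknown representing $\partial_s^jf$ be zero. This adds at most $Mh$ unknowns per condition, all determined by $f$. Finally, let $g_1=f_1$ and $p_i=(i,0,0)$.
\end{proof}

The next lemma says that valid labels that agree with short lists come from solutions. It is important that both bounds are proportional to $\mu$.

\begin{lemma}\label{lem:decode}
There is an absolute constant $C$ such that the following holds for all fixed $L\geq1$ and $\eps\in(0,1)$. Consider a polynomial system with $MKD$ sufficiently large and $q\geq(MKD)^C$. Let $\Lambda(x)\subseteq\F^K$, for $x\in\F^M$, be lists of size at most $L$, and let $\mu$ be the fraction of nonempty lists. Then there is a set $\calL$ of at most $8L\mu/\eps^2$ solutions such that, on all but an $o(1)\cdot\mu$ fraction of lines, every valid label with agreement at least $\eps$ is the restriction of a member of $\calL$. The term $o(1)$ tends to zero as $MKD\to\infty$, uniformly over systems and lists.
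\end{lemma}
\begin{proof}
If $\mu\leq\eps/2$, take $\calL=\varnothing$. By Fact~\ref{fact:sampling}, at most a $4\mu/(\eps^2q)$ fraction of lines carry a label with agreement $\eps$ or more. So assume that $\mu>\eps/2$. It now suffices to find at most $4L/\eps$ solutions that work on all but an $o(1)$ fraction of lines. Let $C=2c+6$, $\gamma=(MKD)^{-2}$, and $\delta=\gamma\eps/(2L)$.

I. We first treat a single coordinate $i$, by the usual argument for list decoding (see~\cite{AS}). Project the lists to this coordinate. Let $\calL_i'$ be the set of polynomials of degree at most $D$ with agreement at least $\delta/8$. By Fact~\ref{fact:johnson}, $|\calL_i'|\leq16L/\delta$. We claim that less than a $\gamma$ fraction of lines carry a univariate polynomial of degree at most $D$ that has agreement at least $\eps$ and is not the restriction of a member of $\calL_i'$.

Suppose not, and choose such a polynomial on each of these lines. Delete from the list at each $x$ the values that members of $\calL_i'$ take at $x$. The chosen polynomials keep agreement at least $\eps-|\calL_i'|D/q\geq\eps/2$. Let $f(x)$ be a random element of the reduced list, or $x_1^{D+1}$ if this list is empty. For some outcome, the test in Theorem~\ref{thm:ldt} succeeds with probability at least $\gamma\eps/(2L)=\delta$. Hence $f$ agrees with a polynomial $g$ of degree at most $D$ on a $\delta/4$ fraction of points. Since $g$ equals $x_1^{D+1}$ on at most a $(D+1)/q\leq\delta/8$ fraction of points, it has agreement at least $\delta/8$ with the reduced lists. Thus $g\in\calL_i'$. But then all values of $g$ were deleted, a contradiction.

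II. Let $\calL_i$ be the set of $i$-tuples of polynomials of degree at most $D$ that have agreement at least $\eps/2$ with the lists projected to the first $i$ coordinates. Let $\calL_0$ consist of the empty tuple. By Fact~\ref{fact:johnson}, $|\calL_i|\leq4L/\eps$. We show by induction that, outside a $2i\gamma$ fraction of lines, the first $i$ coordinates of every label with agreement at least $\eps$ are the restriction of a member of $\calL_i$.

By the induction hypothesis and part~I, outside a $(2i-1)\gamma$ fraction of lines, these coordinates are the restriction of a member of $\calL_{i-1}\times\calL_i'$. By Fact~\ref{fact:sampling}, a member of this product that is not in $\calL_i$ has agreement $\eps$ or more on at most a $2/(\eps^2q)$ fraction of lines. The product has $O(1/\gamma)$ members, so excluding these lines costs at most $\gamma$.

Let $\calL$ be the set of solutions in $\calL_K$. Each other member of $\calL_K$ is valid on at most a $3D/q$ fraction of lines. In total, we exclude a fraction $2K\gamma+O(D/q)=o(1)$.
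\end{proof}

\section{A Game with Scattered False Answers}\label{sec:game}

In this section, we construct the game and prove its main property. Fix a constant $\eta\in(0,1/200]$. Let $t$ be a large constant that depends only on $\eta$. Let $\psi$ be a 3-CNF formula with at most one satisfying assignment. We pad $\psi$ if necessary, so that it is large in terms of $\eta$ and $t$.

\subsection{Construction}

\paragraph{The outer system.}
Write $\psi$ as a quadratic system $\Psi$ with $N=\Theta(|\psi|)$ variables and at most $N$ equations. Use $y^2=y$ for each Boolean variable. For each clause, let $y_1,y_2,y_3$ be the affine expressions indicating that its literals are false, and use a new variable $y_0$ with $y_0=y_1y_2$ and $y_0y_3=0$. Over any field, the solutions correspond bijectively to the satisfying assignments.

Apply Lemma~\ref{lem:encode} with $h=\lceil\log N\rceil$ and $m=\lceil4\log N/\log h\rceil$, choosing a prime $q$ between $(MKD)^C$ and $2(MKD)^C$. We call the result the \emph{outer system}. Note that $q=(\log N)^{\Theta(1)}$ and $q^M=N^{O(1)}$. The outer system has at most one solution, which we denote by $g^*$ if it exists.

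\paragraph{The inner systems.}
There are too many outer labels to list, so we encode them again. For $\xi\in\F^K$ and $\zeta\in\F$, let $\xi[\zeta]=\sum_i\xi_i\zeta^i$. A \emph{position} is a pair $\pi=(\tau,\zeta)\in\F^2$. For an outer label $\sigma$, let $\sigma[\pi]=\sigma(\tau)[\zeta]$. Two distinct labels have the same value at no more than a $(D+K)/q$ fraction of positions.

Fix a line $\ell$ in $\F^M$. Take as variables the coefficients of $\sigma$ and the $q^2$ values $\sigma[\pi]$. The definition of these values and the validity of $\sigma$ form a quadratic system of size $q^{O(1)}$. Apply Lemma~\ref{lem:encode} to it with $h=2$ and $m=O(\log q)$. We obtain the \emph{inner system} of $\ell$. Its size $(M',K',D')$ is the same for all $\ell$, and $M'K'D'=(\log q)^{\Theta(1)}$. So Lemma~\ref{lem:decode} applies to the inner systems as well as to the outer one.

The solutions $G$ of the inner system of $\ell$ correspond bijectively to the valid outer labels $\sigma$ on $\ell$. Moreover, there are points $p_\pi\in\F^{M'}$ such that $G_1(p_\pi)=\sigma[\pi]$ for corresponding $G$ and $\sigma$. If $g^*$ exists, we call its restriction to $\ell$ the \emph{true} label, and we write $G_\ell^*$ for the corresponding inner solution.

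\paragraph{Vertices and candidates.}
A \emph{vertex} is a tuple $v=(\ell,\pi_1,\dots,\pi_t,u_1,u_2)$, where $\ell$ is a line in $\F^M$, the $\pi_i=(\tau_i,\zeta_i)$ are positions, and $u_1,u_2\in\F^{M'}$. Let $k$ be the number of vertices. Let $W_v$ be the linear span of $p_{\pi_1},\dots,p_{\pi_t},u_1,u_2$.

A \emph{view} at $v$ is a map $\omega:W_v\to\F^{K'}$ whose coordinates are polynomials of degree at most $D'$ and whose restriction to every line in $W_v$ is valid for the inner system of $\ell$. A \emph{candidate} is a pair $(v,\omega)$. It is \emph{true} if $g^*$ exists and $\omega$ is the restriction of $G_\ell^*$. Otherwise it is \emph{false}. We have $k=N^{O(1)}$, and each vertex has at most $q^{K'(D'+1)^{t+2}}=N^{o(1)}$ views. So all candidates can be listed in polynomial time.

\paragraph{Questions and answers.}
Choose a vertex $v$ and an index $i\in\{1,\dots,t\}$ uniformly. Let $u$ be a uniformly random linear combination of the $t+2$ generators of $W_v$, conditioned on the coefficients of $u_1$ and $u_2$ not both being zero. The \emph{first question} and the \emph{second question} are
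$$a=(\ell(\tau_i),\zeta_i)\qquad\text{and}\qquad b=(\ell,\pi_i,u).$$
Each question is uniformly distributed over its range, and $b$ determines $a$. A view $\omega$ at $v$ answers $b$ with the pair
$$(A,B)=(\omega_1(p_{\pi_i}),\,\omega(u))\in\F\times\F^{K'}.$$
If $g^*$ exists, the \emph{true answers} are $A^*(a)=g^*(x)[\zeta]$ for $a=(x,\zeta)$, and $B^*(b)=G_\ell^*(u)$. Every true candidate gives these answers. If $g^*$ does not exist, no answer is true. Note that two distinct views at $v$ coincide at $u$ with probability at most $2D'/q$.

\subsection{Analysis}

Let $Y$ be a set of candidates, and let $y=|Y|/k$. Define
$$w(b,A,B)=\E\big[\,\#\{\omega:(v,\omega)\in Y\text{ and }\omega\text{ answers }b\text{ with }(A,B)\}\;\big|\;b\,\big],$$
and let
$$w(b,A)=\sum_Bw(b,A,B),\qquad w(a,A)=\E[w(b,A)\mid a],\qquad w(a)=\sum_Aw(a,A).$$
The \emph{mass} of a set of triples $(b,A,B)$ is $\E_b\sum w(b,A,B)$, where the sum is over the pairs $(A,B)$ for which the triple is in the set. Equivalently, it is
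$$\frac1k\sum_{(v,\omega)\in Y}\Pr_{i,u}[\,\text{the triple formed by $b$ and the answer of $\omega$ is in the set}\,].$$
The total mass is $y$.

\begin{definition}\label{def:coordinated}
An answer $A$ is \emph{popular} at $a$ if it is true or $w(a,A)>\eta$. A pair $(A,B)$ is \emph{popular} at $b$ if $A$ is popular at $a$ and, in addition, either both answers are true or $w(b,A,B)>\eta$. A triple $(b,A,B)$ is \emph{coordinated} if $(A,B)$ is popular at $b$, $w(a)\leq1/\eta$, and $w(b,A)\leq1/\eta$.
\end{definition}

\begin{lemma}\label{lem:scatter}
For every set $Y$ of false candidates, the mass of the coordinated triples is at most $\eta y$.
\end{lemma}
\begin{proof}
Let $\eps=\eta/8$. Below, the constants in $O(\cdot)$ depend only on $\eta$, and not on $t$. We write $o(y)$ for $y$ times a quantity that tends to zero as $N\to\infty$, uniformly in $Y$.

I. \emph{Inner lists.} A false view gives the true second answer with probability at most $2D'/q$. So the triples with $B=B^*(b)$ have mass $o(y)$. Let $\Lambda(b)$ be the set of all $B$ that are not true and occur in a coordinated triple $(b,A,B)$. Such a triple has $w(b,A,B)>\eta$. If $w(a)\leq1/\eta$, there are at most $\eta^{-2}+1$ popular answers $A$, and each contributes at most $\eta^{-2}$ values to $\Lambda(b)$. Hence $|\Lambda(b)|\leq2\eta^{-4}$. By Markov's inequality, $\Pr_b[\Lambda(b)\neq\varnothing]\leq y/\eta$.

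For each $\ell$ and $\pi$, apply Lemma~\ref{lem:decode} to the inner system of $\ell$, the lists $u\mapsto\Lambda(\ell,\pi,u)$, and the agreement parameter $\eps/2$. We get sets $\calL_{\ell,\pi}$ of inner solutions with
\begin{equation}\label{eq:listsize}
|\calL_{\ell,\pi}|=O(1)\qquad\text{and}\qquad\E_{\ell,\pi}|\calL_{\ell,\pi}|=O(y).
\end{equation}
Call the lines in $\F^{M'}$ that the lemma excludes \emph{exceptional} for $(\ell,\pi)$. On average over $\ell$ and $\pi$, their fraction is $o(y)$.

II. \emph{Explaining the views.} Say that a view $\omega$ at $v$ is \emph{heavy} at $i$ if $\Pr_u[\omega(u)\in\Lambda(\ell,\pi_i,u)]\geq\eps$. Say that it is \emph{explained} at $i$ if it is the restriction of a member of $\calL_{\ell,\pi_i}$. Views of $Y$ at indices where they are not heavy contribute at most $\eps y$ to the mass of triples with $B\in\Lambda(b)$. We claim that views that are heavy but not explained contribute $o(y)$.

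Choose a line $\lambda$ whose base point and direction are independent uniform combinations of the generators of $W_v$. Let $\mathcal E$ be the event that the coefficients of $u_1,u_2$ in these two combinations form an invertible $2\times2$ matrix. Then $\Pr[\mathcal E]=1-O(1/q)$.

Fix $(v,i)$, and suppose that some view $\omega$ is heavy and not explained at $i$. The line $\lambda$ is uniform in $W_v$, and $\omega$ has agreement at least $\eps(1-q^{-2})$ under the uniform distribution on $W_v$. By Fact~\ref{fact:sampling}, its restriction to $\lambda$ has agreement at least $\eps/2$ with probability $1-o(1)$. Also with probability $1-o(1)$, the view $\omega$ differs from every member of $\calL_{\ell,\pi_i}$ at the base point of $\lambda$. The restriction is valid. Thus, with probability at least $1/2$, the event $\mathcal E$ holds and $\lambda$ is exceptional for $(\ell,\pi_i)$.

Now let $(v,i)$ be random. Given $\mathcal E$, $\ell$, $i$, and the positions, $\lambda$ is a uniform line in $\F^{M'}$, because $u_1$ and $u_2$ are uniform. So it is exceptional with probability $o(y)$. Therefore only an $o(y)$ fraction of the pairs $(v,i)$ have a heavy view that is not explained. By Fact~\ref{fact:johnson}, each pair has $O(1)$ heavy views. The claim follows.

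III. \emph{Outer lists.} Let $\Lambda(a)=\{A:w(a,A)>\eta\}$ if $w(a)\leq1/\eta$, and $\Lambda(a)=\varnothing$ otherwise. For $x\in\F^M$, let
$$\Lambda(x)=\big\{\xi\in\F^K:\Pr_\zeta\big[\xi[\zeta]\in\Lambda(x,\zeta)\big]\geq\eps\big\}.$$
We have $|\Lambda(a)|\leq\eta^{-2}$, so $|\Lambda(x)|=O(1)$ by Fact~\ref{fact:johnson}. By Markov's inequality, $\Pr_x[\Lambda(x)\neq\varnothing]\leq y/(\eta\eps)$.

Call a valid outer label \emph{suspicious} if it is not true and has agreement at least $\eps$ with the lists $\Lambda(x)$. The outer system has no solution other than $g^*$. So by Lemma~\ref{lem:decode}, only an $o(y)$ fraction of lines carry a suspicious label. By Fact~\ref{fact:johnson}, each line carries $O(1)$ of them. A label on $\ell$ gives one view at each vertex with line $\ell$, namely the restriction of its inner solution. Hence only $o(y)k$ candidates come from suspicious labels, and they contribute mass $o(y)$.

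Call a valid label \emph{ordinary} if it is neither true nor suspicious. Call a position $\pi=(\tau,\zeta)$ \emph{lucky} for a label $\sigma$ on $\ell$ if, for $a=(\ell(\tau),\zeta)$, the value $\sigma[\pi]$ is the true answer to $a$ or belongs to $\Lambda(a)$. For an ordinary label, the fraction of lucky positions is at most
$$\eps+\eps+(D+K)/q\leq3\eps.$$
The three terms account for the positions with $\sigma(\tau)\in\Lambda(\ell(\tau))$, the other positions with $\sigma[\pi]\in\Lambda(a)$, and the positions where the answer is true.

IV. \emph{Combining the two levels.} It remains to consider coordinated triples produced by a candidate $(v,\omega)\in Y$ that does not come from a suspicious label, at an index $i$ where it is explained. The label $\sigma$ that explains it is ordinary, since the candidate is false. The first answer of $\omega$ at every index $j$ equals $\sigma[\pi_j]$. So $\omega$ can produce a coordinated triple at $j$ only if $\pi_j$ is lucky for $\sigma$.

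Call a candidate \emph{rare} if, for some $i$, it is the restriction of a member of $\calL_{\ell,\pi_i}$ whose label is ordinary and has more than $4\eps t$ lucky positions among the $\pi_j$ with $j\neq i$. Given $\ell$, $\pi_i$, and the member of $\calL_{\ell,\pi_i}$, the other positions of a random vertex are independent and uniform. By Hoeffding's inequality and~(\ref{eq:listsize}), the number of rare candidates is at most
$$k\cdot t\cdot O(y)\cdot e^{-2\eps^2t}.$$
We choose $t\geq1/\eps$ so large that this is at most $\eps yk$. Every remaining candidate produces a coordinated triple with probability at most $4\eps+1/t\leq5\eps$.

Adding all contributions, the coordinated mass is at most $\eps y+\eps y+5\eps y+o(y)\leq\eta y$.
\end{proof}

\section{Stable Set Systems}\label{sec:sets}

In this section, we prove our version of Feige's theorem. For families $T$ and $Y$ of sets, let $U(T,Y)$ be the number of elements covered by $T$ and not by $Y$. Let $H(Y)$ be the number of elements covered by $Y$.

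\begin{theorem}\label{thm:sets}
For every $\delta>0$, there is a randomized polynomial-time algorithm that maps a 3-CNF formula $\psi$ to an integer $k$, a system of $R$ sets on $n=kR^2$ elements, and a polynomial-time test for families of at most $k$ sets. If $\psi$ is unsatisfiable, the test rejects every family. If $\psi$ has exactly one satisfying assignment, then $R\geq k\geq|\psi|$, and with probability $1-o(1)$ there is a family $O$ of $k$ sets with the following properties.
\begin{enumerate}
\item The sets of $O$ partition the elements, and each has size at most $2n/k$.
\item For every nonempty $T\subseteq O$ and every family $Y$ of at most $|T|$ sets not belonging to $O$,
$$U(T,Y)\geq\frac{|T|\,n}{3k}\qquad\text{and}\qquad H(Y)\leq(e-1+\delta)\,U(T,Y).$$
\item The test accepts every family of at most $k$ sets that includes at least $\delta k$ sets of $O$.
\end{enumerate}
\end{theorem}
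\begin{proof}
Construct the game with $\eta=\min(\delta/42,1/200)$. The sets will be indexed by the candidates, and $O$ will consist of the true candidates.

I. \emph{The elements.} An element is a plan for asking the questions adaptively. To sample it, choose a first question $a$. For every $A\in\F$, independently choose a second question $b_A$ from the conditional distribution of $b$ given $a$. For every pair $(A,B)$, independently choose a vertex $v_{A,B}$ from the conditional distribution of $v$ given $b=b_A$. The set of a candidate $(v,\omega)$ contains this element if, for some $(A,B)$, we have $v=v_{A,B}$ and $\omega$ answers $b_A$ with $(A,B)$. There are $q^{K'+1}=N^{o(1)}$ pairs $(A,B)$, so this takes polynomial time. We sample $n=kR^2$ elements independently.

Assume until part~IV that $\psi$ has exactly one satisfying assignment. True candidates give true answers. Hence an element lies in exactly one true set, that of the vertex $v_{A,B}$ with $A=A^*(a)$ and $B=B^*(b_A)$. This vertex is uniformly distributed.

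II. \emph{One random element.} Fix $T$ and $Y$ as in property~2. Let $\rho=|T|/k$ and $y=|Y|/k\leq\rho$. Let $\mathbf 1_T$ be the indicator that the true set of the element is in $T$. Let $Z$ count the triples $(A,B,\omega)$ such that $(v_{A,B},\omega)\in Y$ and $\omega$ answers $b_A$ with $(A,B)$. Then $\E Z=y$, and $Y$ covers the element if and only if $Z>0$. Put
$$\bar U=\Pr[\mathbf 1_T=1,\ Z=0],\qquad\bar H=\Pr[Z>0].$$
We show that
\begin{equation}\label{eq:poisson}
e\bar U+\E[\mathbf 1_TZ]\geq(2-11\eta)\rho .
\end{equation}

Write $Z=Z_0+Z_1$, where $Z_0$ counts the triples for which $(A,B)$ is popular at $b_A$. If $Z_0>0$, then $w(a)>1/\eta$, or $w(b_A,A)>1/\eta$ for some $A$, or a triple counted by $Z$ has $(b_A,A,B)$ coordinated. By Markov's inequality, each of the first two events has probability at most $\eta y$. The expected number of triples of the third kind is the coordinated mass, which is at most $\eta y$ by Lemma~\ref{lem:scatter}. So $\Pr[Z_0>0]\leq3\eta y$.

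Condition on $a$, on $b_A$ for all popular $A$, and on $v_{A,B}$ for all pairs that are popular at $b_A$. This determines $\mathbf 1_T$, because true answers are popular. Now $Z_1$ is a sum of independent nonnegative integer variables. There is one for each unpopular $A$, with mean $w(a,A)\leq\eta$. There is also one for each unpopular pair $(A,B)$ with popular $A$, with mean $w(b_A,A,B)\leq\eta$. Denote these means by $\theta_j$ and their sum by $\theta$. Conditionally,
$$\Pr[Z_1=0]\geq\prod_j(1-\theta_j)\geq e^{-\theta/(1-\eta)}\geq\frac{2-\theta-2\eta\theta}{e},$$
where we used $e^{-s}\geq(2-s)/e$. Multiply by $e\mathbf 1_T$ and average. Since $\theta$ is the conditional mean of $Z_1$, we get
$$e(\bar U+3\eta y)\geq2\rho-\E[\mathbf 1_TZ]-2\eta y.$$
This gives~(\ref{eq:poisson}), as $3e+2<11$.

We have $\E[\mathbf 1_TZ]\leq\rho$. Splitting according to the value of $\mathbf 1_T$, we also have $\bar H\leq(\rho-\bar U)+(y-\E[\mathbf 1_TZ])$. Together with~(\ref{eq:poisson}), these inequalities yield
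\begin{equation}\label{eq:expected}
\bar U\geq(1-11\eta)\rho/e\qquad\text{and}\qquad\bar H\leq(e-1)\bar U+11\eta\rho .
\end{equation}

III. \emph{The sample.} Both $\bar U$ and $\bar H$ are at most $\rho$. By the Chernoff bound, $U(T,Y)/n$ and $H(Y)/n$ are within $\eta\rho$ of $\bar U$ and $\bar H$, except with probability $4\exp(-\eta^2|T|R^2/3)$. There are at most $(R+1)^{2j}$ pairs $(T,Y)$ with $|T|=j$. So with probability $1-o(1)$, the estimates hold for all pairs. Taking $|T|=1$ and $Y=\varnothing$ gives property~1. By~(\ref{eq:expected}) and $\eta\leq1/200$, we have $U(T,Y)\geq\rho n/3$ and
$$H(Y)\leq(e-1)U(T,Y)+(11+e)\eta\rho n\leq(e-1+42\eta)\,U(T,Y).$$
This is property~2.

IV. \emph{The test.} Given a family of at most $k$ candidates, compute the mass of its coordinated triples, treating no answer as true. This takes polynomial time. Accept if the mass exceeds $\eta$. If $\psi$ is unsatisfiable, all candidates are false and no answer is true, so the test rejects by Lemma~\ref{lem:scatter}.

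Suppose that the family includes at least $\delta k\geq6\eta k$ true candidates. Let $w^*(b)\leq1$ be their contribution to $w(b,A^*(a),B^*(b))$, so that $\E w^*(b)\geq6\eta$. Discard the questions $b$ for which
$$w^*(b)\leq\eta,\qquad\E[w^*\mid a]\leq\eta,\qquad w(a)>1/\eta,\qquad\text{or}\qquad w(b,A^*(a))>1/\eta.$$
Each condition removes at most $\eta$ from $\E w^*(b)$. For the last two, this follows from Markov's inequality and $w^*\leq1$. For every remaining $b$, the test counts the triple $(b,A^*(a),B^*(b))$ as coordinated. So it finds mass at least $2\eta$ and accepts.
\end{proof}

\section{Hardness of Clustering}\label{sec:clustering}

In this section, we show that the usual reductions from coverage~\cite{GK,JMS} turn the set systems of Theorem~\ref{thm:sets} into resilient instances. Let $\Delta\in\{2,3\}$ and $1\leq\alpha<\alpha_z(\Delta)$. Then $\alpha<\Delta$ and $\Delta^z-\alpha^z>(e-1)(\alpha^z-1)$. Choose $\delta>0$ so small that
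$$\gamma=(\Delta^z-\alpha^z)-(e-1+\delta)(\alpha^z-1)>0.$$
Consider a set system from Theorem~\ref{thm:sets} that has a family $O$ with properties 1--3.

\begin{proof}[Proof of Theorem~\ref{thm:steiner}]
Take $\Delta=3$ and $\delta\leq\beta/2$. The clients are the elements, and the candidate centers are the sets. An element is at distance $1$ from the sets that contain it and at distance $3$ from all other sets. Distinct elements are at distance $2$, and so are distinct sets. This is a metric.

Let $d'$ be any $\alpha$-perturbation. Since $\alpha<\Delta$, the unique nearest center in $O$ to an element is the set that contains it, and the element pays at most $\alpha^z$. Let $S\neq O$ be a set of $k$ centers, and put $T=O\setminus S$ and $Y=S\setminus O$. When we replace $O$ by $S$, there are three cases.
\begin{itemize}
\item An element covered by $T$ and not by $Y$ pays at least $\Delta^z-\alpha^z$ more.
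\item An element covered by $Y$ saves at most $\alpha^z-1$.
\item Any other element keeps its center and its cost.
\end{itemize}
By property~2, the total increase is at least
\begin{equation}\label{eq:increase}
(\Delta^z-\alpha^z)\,U(T,Y)-(\alpha^z-1)\,H(Y)\geq\gamma\,U(T,Y)\geq\gamma|T|R^2/3>0.
\end{equation}
So the instance is strongly $\alpha$-perturbation resilient, with optimal centers $O$.

Suppose that an algorithm recovers a $\beta$ fraction of the optimal solution. All clients have the same optimal cost. So by property~1, its output includes at least $\beta k/2\geq\delta k$ sets of $O$, and the test accepts it. To decide whether a formula is satisfiable, apply Theorems~\ref{thm:vv} and~\ref{thm:sets}, run the algorithm within its time bound, and accept only if it outputs $k$ sets that pass the test. We never accept an unsatisfiable formula, and we accept a satisfiable one with inverse polynomial probability. Repetition gives $NP=RP$.
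\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\Delta=2$. The points are the elements, the sets, a hub, and $n^2$ leaves. Every element is at distance $1$ from the sets that contain it. The hub is at distance $1$ from all sets and all leaves. All other pairs of distinct points are at distance $2$. This is a metric. We ask for $k+1$ centers.

Let $O^+$ consist of $O$ and the hub, and let $d'$ be any $\alpha$-perturbation. Every point outside $O^+$ is at $d$-distance $1$ from exactly one point of $O^+$. So its nearest center in $O^+$ is unique and does not depend on $d'$, and it pays at most $\alpha^z$. Let $S\neq O^+$ be a set of $k+1$ centers.

Suppose that $S$ does not contain the hub. Then at least $n^2-k-1$ leaves pay at least $2^z-\alpha^z$ more. The remaining $n+R+k+2$ points save at most $\alpha^z$ each. So the cost increases.

Suppose that $S$ contains the hub. Then $T=O\setminus S$ is nonempty, and the family $Y$ of sets in $S\setminus O$ has $|Y|\leq|T|$. The three cases in the previous proof apply to every element that is not in $S$, and the leaves that are not in $S$ keep their cost. At most $|T|$ elements and leaves are in $S$. These points and the $R$ sets lower the estimate~(\ref{eq:increase}) by at most $2^z$ each. Hence the cost increases by at least
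$$\gamma|T|R^2/3-2^z(|T|+R),$$
which is positive for large $R$.

So the instance is strongly $\alpha$-perturbation resilient. In its optimal clustering, the sets outside the cluster of the hub are exactly the sets of $O$. Given an algorithm for such instances, we read $O$ from its output and apply the test. As before, this gives $NP=RP$.
\end{proof}

\section{Algorithms above the Threshold}\label{sec:algorithms}

In this section, we prove Theorem~\ref{thm:upper}. Let $c(p)$ be the optimal center of client $p$, and let $o_p=d(p,c(p))$. Let $d'$ be the perturbation that multiplies the distances $d(p,c(p))$ by $\alpha$ and changes nothing else. By strong resilience, $d(p,c)>\alpha o_p$ for every $c\in O\setminus\{c(p)\}$, and
\begin{equation}\label{eq:stable}
\cost_{d'}(S)>\sum_p\alpha^zo_p^z\qquad\text{for every set $S\neq O$ of $k$ centers.}
\end{equation}

Part~I uses the local search of Filmus and Ward~\cite{FW} for coverage over a matroid. A reduction of $k$-median to such a problem by means of balls appears in~\cite{CGKLL}. We show that, on resilient instances, this local search has no local optimum other than $O$.

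\begin{proof}[Proof of Theorem~\ref{thm:upper}]
I. Choose $\delta$ so that $\tilde\alpha=\alpha/(1+\delta)>\alpha_z(3)$. Let $w_p=r_p^z$ and $B_p=\{f\in F:d(p,f)\leq r_p\}$. The ball $B_p$ contains $c(p)$ and no other center of $O$. Scan the clients in nondecreasing order of $r_p$, and keep $B_p$ if it is disjoint from all balls kept so far. Call a set of $k$ centers \emph{admissible} if it meets every kept ball. The admissible sets are the bases of a transversal matroid, and $O$ is one of them. Each $B_p$ meets a kept ball of radius at most $r_p$. So $d(p,S)\leq3r_p$ for every admissible $S$.

Let $S\neq O$ be admissible. Let $U$ be the total weight $w_p$ of the clients with $B_p\cap S=\varnothing$. Let $H$ be the total weight of the clients for which $B_p$ meets $S\setminus O$. Under $d'$, clients of these two kinds pay at most $3^zw_p$ and $w_p$, respectively. All other clients have $c(p)\in S$. Since $\alpha^zo_p^z\geq\tilde\alpha^zw_p$, inequality~(\ref{eq:stable}) gives
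$$(3^z-\tilde\alpha^z)U>(\tilde\alpha^z-1)H.$$
Hence $U>0$ and $H\leq(1-\gamma)(e-1)U$, where $\gamma\in(0,1)$ is a constant.

Let $\lambda_j=\frac1{e-1}\int_0^1e^s(1-s)^{j-1}\,ds$. These numbers are positive and decreasing, and $\lambda_1=1$. Integration by parts gives $j\lambda_j=\lambda_{j+1}+\frac1{e-1}$. Define
$$\Phi(S)=\sum_pw_p\big(\lambda_1+\dots+\lambda_{|S\cap B_p|}\big).$$
The algorithm starts from any admissible set. As long as some swap of one center keeps the set admissible and increases $\Phi$, it makes the best such swap.

By Brualdi's exchange theorem~\cite{Bru}, there is a bijection from $S\setminus O$ to $O\setminus S$ such that swapping any one center for its image keeps $S$ admissible. We sum the changes in $\Phi$ over these swaps. Fix a client $p$, and let $j=|B_p\cap(S\setminus O)|$. Its contribution, divided by $w_p$, is as follows.
\begin{itemize}
\item If $j=0$, it is $1$ when $c(p)\notin S$, and $0$ otherwise.
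\item If $j\geq1$ and $c(p)\notin S$, it is at least $\lambda_{j+1}-j\lambda_j=-\frac1{e-1}$.
\item If $j\geq1$ and $c(p)\in S$, it is $-j\lambda_{j+1}=\lambda_{j+1}-\lambda_{j+2}-\frac1{e-1}\geq-\frac1{e-1}$.
\end{itemize}
The sum is thus at least $U-H/(e-1)\geq\gamma U$, and the best swap gains at least $\gamma U/k$. It follows that $O$ is the unique maximizer of $\Phi$ among admissible sets, and
$$\gamma U/k\leq\Phi(O)-\Phi(S)\leq U.$$
Each step therefore multiplies $\Phi(O)-\Phi(S)$ by at most $1-\gamma/k$. While $S\neq O$, this difference is at least $\gamma w_{\min}/k$, where $w_{\min}$ is the least positive weight. So the algorithm reaches $O$ in polynomially many steps. It suffices to evaluate $\Phi$ with additive error $\gamma w_{\min}/(10k)$, which only halves the guaranteed gain.

II. Choose $\rho$ with $1+2/e<\rho<\alpha$. By~\cite[Theorem~1.1]{OpenAI}, we can find in polynomial time a set $S$ of at most $k$ centers with $\cost_d(S)\leq\rho\sum_po_p$. Add centers until $|S|=k$. Passing from $d$ to $d'$ can increase the cost only of the clients with $c(p)\in S$, and by at most $(\alpha-1)o_p$ each. By~(\ref{eq:stable}), either $S=O$ or
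$$\alpha\sum_po_p<\rho\sum_po_p+(\alpha-1)\sum_{p:\,c(p)\in S}o_p .$$
So $S$ recovers a $\beta=(\alpha-\rho)/(\alpha-1)$ fraction of the optimal solution.
\end{proof}

\end{document}
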